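# General Tsallis polygamy inequality of multi-party quantum entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Tsallis-$q$ entanglement of assistance satisfies the polygamy inequality for all multi-party states in all finite dimensions if and only if $q\ge 1$. The endpoint $q=1$ is Kim's general polygamy inequality. For $q>1$, earlier results were restricted to qubits with certain values of $q$, to special families of states, or to states obeying an additional entropic hypothesis. We also sharpen the three-party inequality for $1<q\le2$, and extend the dual monogamy inequality for concurrence of assistance from qubits to arbitrary dimensions.

---

Protocols such as teleportation [1] and quantum key distribution [2] consume entanglement between chosen users, so it matters how entanglement can be distributed in a network. One restriction is *monogamy*: strong entanglement with one partner limits entanglement with the others. Coffman, Kundu and Wootters expressed this as an inequality for three qubits [3]. Their inequality was extended to any number of qubits [4], and squashed entanglement obeys an analogous one in every dimension [5].

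The inequality is reversed for *entanglement of assistance* (EoA), the average entanglement that the rest of a system can create between two parties by measurement [6]. This *polygamy* was first found for qubits, in terms of concurrence [7,8]. Buscemi, Gour and Kim proved it for the entropic EoA, denoted $E_a$, on three-party pure states of any dimension [9]. Kim then showed that every finite-dimensional state satisfies [10]

$$E_a(\rho_{A_1(A_2\cdots A_n)})\le E_a(\rho_{A_1A_2})+\cdots+E_a(\rho_{A_1A_n}).\tag{1}$$

Later work has gone in two directions. The first takes a polygamy inequality as given and derives weighted versions of it by scalar estimates [11,12]. The second asks whether Inequality (1) persists when von Neumann entropy is replaced by Tsallis-$q$ entropy. This was proved for qubits when $1\le q\le2$ or $3\le q\le4$ [13], and there are further results for special families such as generalized W states [14].

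For arbitrary dimensions, the closest result is conditional [15]. It assumes that the Tsallis mutual entropy satisfies $I_q(XY{:}AB)\ge I_q(X{:}AB)+I_q(Y{:}AB)$, where $X$ and $Y$ record the labels of a random generalized Pauli operator applied to $B$. For $q>1$ this hypothesis can fail. Already for a pure product state of $AB$, the three terms are $s$, $s$ and $(q-1)s^2$, where $s$ is the Tsallis entropy of the maximally mixed state of $B$.

Here we prove Tsallis polygamy for every $q\ge1$, with no condition on the state or the dimensions, and show that this range cannot be enlarged. To our knowledge, the interval $2<q<3$ was unsettled even for qubits.

The Tsallis entropy of order $q>0$ is $S_q(\sigma)=L_q(\sigma)/(q-1)$, where $L_q(\sigma)=1-\operatorname{tr}\sigma^q$. Its limit at $q=1$ is $S_1(\sigma)=-\operatorname{tr}\sigma\ln\sigma$. The corresponding EoA is [13]

$$T_q^a(\rho_{AB})=\max\sum_j p_j\,S_q\big(\operatorname{tr}_B|\psi_j\rangle\langle\psi_j|\big),\tag{2}$$

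where the maximum runs over decompositions $\rho_{AB}=\sum_jp_j|\psi_j\rangle\langle\psi_j|$. By Carathéodory's theorem, allowing continuous ensembles does not change the value. Our main result is that, for every $q\ge1$ and every finite-dimensional state,

$$T_q^a(\rho_{A_1(A_2\cdots A_n)})\le T_q^a(\rho_{A_1A_2})+\cdots+T_q^a(\rho_{A_1A_n}).\tag{3}$$

Most of the work lies in the case of a three-party pure state $|\psi\rangle_{ABC}$, where the claim is

$$S_q(\rho_A)\le T_q^a(\rho_{AB})+T_q^a(\rho_{AC}).\tag{4}$$

We prove Inequality (4) separately for $1\le q\le2$, for $2<q<3$ and for $q\ge3$, and then pass to mixed states and more parties.

We restrict $A$ to the support of $\rho_A$ and write $\rho_A=\sum_{i=1}^d r_i|i\rangle\langle i|$ with all $r_i>0$. The case $d=1$ is trivial, so let $d\ge2$. Given an ensemble of pure states, $\sigma$ denotes the marginal on $A$ of a random member, so that $\mathbb E\,\sigma=\rho_A$.

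Two ensembles of $\rho_{AB}$ will be used for $q<3$. The *spectral ensemble* consists of orthonormal eigenvectors $|\phi_k\rangle$, with the eigenvalues $p_k$ as probabilities and with marginals $\sigma_k$. The *phase ensemble* consists of the unit vectors

$$|\phi_z\rangle=\sum_kz_k\sqrt{p_k}\,|\phi_k\rangle,\tag{5}$$

where the $z_k$ are independent and uniform on the unit circle. This pair is a variant of the eigenbasis and Fourier-basis measurements of Ref. [9].

Let us begin with $1\le q\le2$. We will show that, for $1<q<2$, any complex matrices $M_1,\dots,M_m$ of equal size and $X=\sum_kz_kM_k$ satisfy

$$\mathbb E\operatorname{tr}(XX^\dagger)^q+\sum_k\operatorname{tr}(M_kM_k^\dagger)^q\le\operatorname{tr}\Big(\sum_kM_kM_k^\dagger\Big)^q+\operatorname{tr}\Big(\sum_kM_k^\dagger M_k\Big)^q.\tag{6}$$

This is an estimate of noncommutative Khintchine type [16], and we derive it from an inequality for determinants.

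For $Y\ge0$ put $D(Y)=\ln\det(1+Y)$, and note that $D(MM^\dagger)=D(M^\dagger M)$. For $R\ge0$ define

$$\Gamma_R(Y)=D(Y+R)-D(Y)=\int_0^1\operatorname{tr}\big[R(1+Y+tR)^{-1}\big]dt.\tag{7}$$

Matrix inversion is operator decreasing and operator convex, so $\Gamma_R$ is nonincreasing and convex in $Y$ (see also Ref. [17]).

We first treat two matrices $M,N$ and one uniform phase $z$, and claim that

$$\mathbb E\,D\big((M+zN)^\dagger(M+zN)\big)-D(M^\dagger M+N^\dagger N)\ge\Gamma_{NN^\dagger}(MM^\dagger)-D(NN^\dagger).\tag{8}$$

Set $G=(1+M^\dagger M)^{1/2}$ and $H=N^\dagger(1+MM^\dagger)^{-1}N$. Since $MG^{-2}M^\dagger+(1+MM^\dagger)^{-1}=1$, we have for $|z|=1$

$$1+(M+zN)^\dagger(M+zN)=U(z)^\dagger U(z),\qquad U(z)=\begin{pmatrix}G+zG^{-1}M^\dagger N\\ H^{1/2}\end{pmatrix}.$$

By the Cauchy–Binet formula, $\det U(z)^\dagger U(z)$ is a sum of squared moduli of polynomials in $z$. Its logarithm is therefore subharmonic, and the mean over the circle is at least the value at $z=0$. That value is

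$$D(M^\dagger M+H)=\Gamma_{M^\dagger M}(H)+D(H)\ge\Gamma_{M^\dagger M}(N^\dagger N)+\Gamma_{NN^\dagger}(MM^\dagger).$$

Here we used $H\le N^\dagger N$ and $\det(1+H)=\det(1+MM^\dagger+NN^\dagger)/\det(1+MM^\dagger)$. This proves Inequality (8).

For $m$ matrices we introduce the phases one at a time. Let

$$X_k=\sum_{j\le k}z_jM_j,\qquad Q_k=\sum_{j\le k}M_jM_j^\dagger,\qquad R_k=\sum_{j>k}M_j^\dagger M_j,$$

and let $\beta_k=\mathbb E\,D(X_k^\dagger X_k+R_k)$. Write $\mathbb E_k$ for the average over $z_k$ alone, and put $Y=X_k^\dagger X_k$ and $\bar Y=\mathbb E_kY=X_{k-1}^\dagger X_{k-1}+M_k^\dagger M_k$. Convexity of $\Gamma_{R_k}$, followed by Inequality (8), gives

$$\begin{aligned}\mathbb E_kD(Y+R_k)-D(\bar Y+R_k)&\ge\mathbb E_kD(Y)-D(\bar Y)\\&\ge\Gamma_{M_kM_k^\dagger}(X_{k-1}X_{k-1}^\dagger)-D(M_kM_k^\dagger).\end{aligned}$$

Now average over the other phases. Since $\mathbb E\,X_{k-1}X_{k-1}^\dagger=Q_{k-1}$, a second use of convexity yields

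$$\beta_k-\beta_{k-1}\ge D(Q_k)-D(Q_{k-1})-D(M_kM_k^\dagger).$$

Summing over $k$, we obtain

$$\mathbb E\,D(XX^\dagger)+\sum_kD(M_kM_k^\dagger)\ge D\Big(\sum_kM_kM_k^\dagger\Big)+D\Big(\sum_kM_k^\dagger M_k\Big).\tag{9}$$

The two sides of Inequality (9) become equal if $D$ is replaced by the trace. Moreover, for $1<q<2$ the integral $\int_0^\infty[ux-\ln(1+ux)]\,u^{-q-1}du$ converges and, by scaling, is a positive constant times $x^q$. Applying Inequality (9) to the matrices $\sqrt u\,M_k$ and integrating thus proves Inequality (6).

Take $M_k$ to be the coefficient matrix of $\sqrt{p_k}|\phi_k\rangle$. Then $M_kM_k^\dagger=p_k\sigma_k$, the matrix $XX^\dagger$ is the marginal of $|\phi_z\rangle$, and the two sums on the right of Inequality (6) are $\rho_A$ and $\rho_B^T$. With $I_q(\rho_{AB})=S_q(\rho_A)+S_q(\rho_B)-S_q(\rho_{AB})$, the inequality reads

$$\mathbb E_{\rm phase}S_q(\sigma)+\sum_kp_k^qS_q(\sigma_k)\ge I_q(\rho_{AB}).$$

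By continuity this also holds at $q=1$ and $q=2$. Each $p_k$ is at most the operator norm $\|\rho_{AB}\|$, and both ensembles are admissible in Eq. (2). Hence every bipartite state obeys

$$T_q^a(\rho_{AB})\ge\frac{I_q(\rho_{AB})}{1+\|\rho_{AB}\|^{q-1}},\qquad1\le q\le2.\tag{10}$$

At $q=1$ this is equivalent to the bound of Ref. [9]. For a pure state of $ABC$ we have $I_q(\rho_{AB})+I_q(\rho_{AC})=2S_q(\rho_A)$, so

$$S_q(\rho_A)\le\frac{1+\|\rho_C\|^{q-1}}2\,T_q^a(\rho_{AB})+\frac{1+\|\rho_B\|^{q-1}}2\,T_q^a(\rho_{AC}).\tag{11}$$

This implies Inequality (4) for $1\le q\le2$. When $q>1$ and $\rho_B,\rho_C$ are mixed, both coefficients are strictly smaller than one.

Before treating larger $q$, we record some quadratic relations. For a state $\sigma$ of $A$ and $i\ne j$, let $m_{ij}(\sigma)=\sigma_{ii}\sigma_{jj}-|\sigma_{ij}|^2$. These minors satisfy

$$\sum_{j\ne i}m_{ij}(\sigma)=\langle i|\sigma-\sigma^2|i\rangle.\tag{12}$$

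We use the two-copy description of concurrence [18]. Let $\Pi_A,\Pi_B,\Pi_C$ project onto the antisymmetric subspaces of two copies of the respective systems, and let $\Pi_{ij}$ project onto $(|ij\rangle-|ji\rangle)/\sqrt2$ in two copies of $A$. Define the nonnegative numbers

$$b_{ij}=\operatorname{tr}\big[(\Pi_{ij}\otimes\Pi_B)\rho_{AB}^{\otimes2}\big],\qquad c_{ij}=\operatorname{tr}\big[(\Pi_{ij}\otimes\Pi_C)\rho_{AC}^{\otimes2}\big].$$

Put $b_i=\sum_{j\ne i}b_{ij}$ and $b=\sum_ib_i$, and define $c_i$ and $c$ likewise. Symmetry in $i,j$ gives $b_i\le b/2$ and $c_i\le c/2$.

The vector $\Pi_{ij}|\psi\rangle^{\otimes2}$ is even under the exchange of the two copies of $ABC$ and odd under that of $A$. It is therefore odd under that of $BC$, so $\Pi_B+\Pi_C$ acts on it as the identity. Writing $y_i=r_i(1-r_i)$, we find

$$b_{ij}+c_{ij}=r_ir_j,\qquad b_i+c_i=y_i,\qquad b+c=L_2(\rho_A).\tag{13}$$

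Now fix $i\neq j$ and let $V=\Pi_{ij}\otimes\Pi_B$. The same parity argument shows that $\langle\phi\phi|V|\phi\phi\rangle=m_{ij}(\sigma)$ for a pure state $|\phi\rangle_{AB}$ with marginal $\sigma$. Also, $V$ is unchanged when multiplied by the operator exchanging the two copies of $AB$. With $v_{kl}=\langle\phi_k\phi_l|V|\phi_k\phi_l\rangle\ge0$, it follows that

$$\mathbb E_{\rm phase}\,m_{ij}(\sigma)=\sum_kp_k^2v_{kk}+2\sum_{k\ne l}p_kp_lv_{kl}=2b_{ij}-\sum_kp_k^2\,m_{ij}(\sigma_k).$$

Let $\lambda=\|\rho_{AB}\|=\|\rho_C\|$ and $\mu=(1+\lambda)/2$. Use the phase ensemble with probability $1/(1+\lambda)$ and the spectral ensemble otherwise. Since $p_k^2\le\lambda p_k$, this combined ensemble satisfies

$$\mathbb E\,m_{ij}(\sigma)\ge b_{ij}/\mu\qquad\text{for all }i\ne j.\tag{14}$$

Finally, $c\le2\operatorname{tr}(\Pi_C\rho_C^{\otimes2})=1-\operatorname{tr}\rho_C^2\le1-\lambda^2$, and so

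$$\frac{1-\mu}\mu=\frac{1-\lambda^2}{(1+\lambda)^2}\ge\frac c4.\tag{15}$$

We now turn to $2<q<3$, using the combined ensemble. Put $\varepsilon=q-2$ and $f=(1-\varepsilon)L_2+\varepsilon L_3$. Then

$$L_q(\sigma)=f(\sigma)+\operatorname{tr}\big[(\sigma-\sigma^2)^2\Lambda(\sigma)\big],\tag{16}$$

where

$$\Lambda(x)=\frac{1-\varepsilon+\varepsilon x-x^\varepsilon}{(1-x)^2}=\frac{\sin\pi\varepsilon}\pi\int_0^\infty\frac{s^\varepsilon\,ds}{(1+s)^2(x+s)}.\tag{17}$$

The integral form follows by subtracting $x^\varepsilon=\frac{\sin\pi\varepsilon}{\pi}\int_0^\infty\frac{x\,s^{\varepsilon-1}}{x+s}\,ds$ from its tangent line at $x=1$. We bound the two terms of Eq. (16) in turn.

For the first term, we construct numbers $K_{ij}\ge0$, depending only on $\rho_A$ and $q$, such that every state $\sigma$ satisfies

$$f(\sigma)\ge\sum_{i<j}K_{ij}m_{ij}(\sigma),\qquad\text{with equality at }\sigma=\rho_A.\tag{18}$$

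Let $e_k(\sigma)$ be the sum of the $k\times k$ principal minors. Newton's identities give $L_2=2e_2$ and $L_3=3(e_2-e_3)$, so we need an upper bound on $e_3$.

Color the indices $1,\dots,d$ with three colors, and let $\Delta$ be the sum of the $3\times3$ principal minors of $\sigma$ having one index of each color. For a color $a$, let $s_a$ and $w_a$ be the sums of $\sigma_{ii}$ and of $r_i$ over the indices of that color. Let $\Delta_a$ be the sum of $m_{ij}(\sigma)$ over pairs having one index of each of the other two colors. Fischer's determinant inequality gives $\Delta\le s_a\Delta_a$. Since $\sum_as_a=\sum_aw_a=1$, the Cauchy–Schwarz inequality yields

$$\Delta\le\Big(\sum_aw_a\sqrt{s_a\Delta_a}\Big)^2\le\sum_aw_a^2\Delta_a.$$

At $\sigma=\rho_A$ both ends equal $w_1w_2w_3$.

Now choose the colors independently and uniformly. Three given indices receive distinct colors with probability $2/9$, and two do so with probability $2/3$. Averaging gives

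$$e_3(\sigma)\le\sum_{i<j}\ell_{ij}m_{ij}(\sigma),$$

with equality at $\rho_A$. Here $\ell_{ij}$ is three times the mean of $w^2$, conditioned on $i$ and $j$ having distinct colors, and $w$ is the weight $w_a$ of the third color. As $0\le w\le1$ and $w$ has conditional mean $(1-r_i-r_j)/3$, we have $\ell_{ij}\le1$. Thus Inequality (18) holds with $K_{ij}=2(1-\varepsilon)+3\varepsilon(1-\ell_{ij})$.

Using $f\ge L_2$ together with Inequalities (14), (15) and (18), we obtain

$$\mathbb Ef(\sigma)\ge\mu\,\mathbb Ef(\sigma)+(1-\mu)\,\mathbb EL_2(\sigma)\ge\sum_{i<j}K_{ij}b_{ij}+\frac{bc}4.\tag{19}$$

For the second term of Eq. (16), fix $i$. Draw $\sigma$ from the ensemble, and let $x$ be the outcome of measuring the observable $\sigma$ in the state $|i\rangle$. Then $\mathbb Ex=r_i$, and $\mathbb E\,x(1-x)\ge b_i$ by Eq. (12) and Inequality (14). By Eq. (17), the function $(x,y)\mapsto y^2\Lambda(x)$ is a positive mixture of the jointly convex functions $y^2/(x+s)$. Jensen's inequality therefore gives

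$$\mathbb E\,\langle i|(\sigma-\sigma^2)^2\Lambda(\sigma)|i\rangle\ge\Lambda(r_i)\,b_i^2.\tag{20}$$

Inequalities (19) and (20) also hold for the combined ensemble of $\rho_{AC}$, with $b$ and $c$ exchanged. Adding all of them and using Eq. (13), we find

$$(q-1)\big[T_q^a(\rho_{AB})+T_q^a(\rho_{AC})\big]\ge L_q(\rho_A)+\frac{bc}2-2\sum_i\Lambda(r_i)b_ic_i.$$

It therefore suffices to prove

$$\sum_i\Lambda(r_i)b_ic_i\le\frac{bc}4.\tag{21}$$

We may assume $bc>0$. Put $u_i=b_i/b$, $v_i=c_i/c$ and $t_i=(cu_i+bv_i)/(b+c)$, so that $0\le t_i\le1/2$ and $\sum_it_i=1$. The weighted arithmetic–geometric mean inequality gives

$$u_iv_i\le\frac{bu_i+cv_i}{b+c}\cdot\frac{cu_i+bv_i}{b+c}=\frac{y_it_i}{L_2(\rho_A)}.$$

The sum $\sum_i\Lambda(r_i)y_it_i$ is at most half the sum of the two largest numbers $\Lambda(r_i)y_i$. Inequality (21) thus follows if

$$\Lambda(r_i)y_i+\Lambda(r_j)y_j\le\tfrac12L_2(\rho_A)\qquad\text{for all }i\ne j.\tag{22}$$

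Write $x=r_i$ and $x'=r_j$, so that $x+x'\le1$. Then

$$\tfrac12L_2(\rho_A)=\sum_{k<l}r_kr_l\ge xx'+(x+x')(1-x-x')=y_i+y_j-xx'.$$

The function $\Lambda$ is convex, with $\Lambda(0)=1-\varepsilon$ and $\Lambda(1)=\varepsilon(1-\varepsilon)/2\le\varepsilon$. Hence $1-\Lambda(x)\ge(1-\varepsilon)x+\varepsilon(1-x)$ on $[0,1]$. Inequality (22) now follows by combining, with weights $1-\varepsilon$ and $\varepsilon$, the two estimates

$$\begin{aligned}x^2(1-x)+x'^2(1-x')&=xx'+(1-x-x')(x^2-xx'+x'^2)\ge xx',\\x(1-x)^2+x'(1-x')^2&\ge xx'(2-x-x')\ge xx'.\end{aligned}$$

This proves Inequality (4) for $2<q<3$.

For the remaining range $q\ge3$, we use ensembles in which a chosen observable has the same expectation in every member. Such ensembles are familiar from the concave roof of the variance [19], but we must also control their entanglement. Let $V_0=\Pi_A\otimes\Pi_B$ and $J(\tau)=2\operatorname{tr}(V_0\,\tau\otimes\tau)$. Then $J(\rho_{AB})=b$, and $J$ equals $L_2(\sigma)$ on pure states. We claim that, for every Hermitian $O$ on $AB$, some pure-state ensemble of $\rho_{AB}$ satisfies

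$$\langle\phi|O|\phi\rangle=\operatorname{tr}O\rho_{AB}\ \text{ for every member }\phi,\qquad\mathbb EL_2(\sigma)\ge b.\tag{23}$$

Let $\tau$ be a state of rank at least two. Choose orthonormal vectors $\phi,\chi$ in its support with $\langle\phi|O|\chi\rangle=0$, and put $\delta=z|\phi\rangle\langle\chi|+\bar z|\chi\rangle\langle\phi|$ with $|z|=1$. Then $\operatorname{tr}\delta=\operatorname{tr}O\delta=0$. The mean of $J(\delta)$ over $z$ is $4\langle\phi\chi|V_0|\phi\chi\rangle\ge0$, so we can fix $z$ with $J(\delta)\ge0$. The function

$$J(\tau+t\delta)=J(\tau)+4t\operatorname{tr}(V_0\,\tau\otimes\delta)+t^2J(\delta)\tag{24}$$

is then convex in $t$. The values of $t$ with $\tau+t\delta\ge0$ form a compact interval with $0$ in its interior, and the rank drops at both endpoints. Thus $\tau$ is a mixture of two states of lower rank, which have the same expectation of $O$ and whose average $J$ is at least $J(\tau)$. Induction on the rank proves the claim.

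Put $\kappa=L_q(\rho_A)/L_2(\rho_A)>1$. We will find a Hermitian $O$ on $A$ such that every state $\sigma$ obeys

$$\operatorname{tr}O\sigma=\operatorname{tr}O\rho_A\quad\Longrightarrow\quad L_q(\sigma)\ge\kappa L_2(\sigma).\tag{25}$$

Applying (23) with this observable to both $\rho_{AB}$ and $\rho_{AC}$ then gives

$$(q-1)\big[T_q^a(\rho_{AB})+T_q^a(\rho_{AC})\big]\ge\kappa(b+c)=L_q(\rho_A),$$

which is Inequality (4). To find $O$, we show that the set $\mathcal C$ of probability vectors $x\in\mathbb R^d$ with $L_q(x)<\kappa L_2(x)$ is convex. This rests on two facts about the functions

$$W(u)=3u^2-2u^3,\qquad\Phi(u)=\frac{qu^2-2u^q}{q-2},$$

both of which are increasing bijections of $[0,1]$.

The first fact is that $\mathcal D_\theta=\{g\in[0,1]^d:\sum_iW(g_i)<\theta\}$ is convex for $0<\theta\le1$. We use Gårding's theorem [20]: if $P(s,g)$ is a real homogeneous polynomial with $P(1,0)\ne0$, and $s\mapsto P(s,g)$ has only real roots for every real $g$, then its largest root is a convex function of $g$. Take

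$$P(s,g)=\theta s^3-3s\sum_ig_i^2+2\sum_ig_i^3.$$

Its discriminant in $s$ is nonnegative because $(\sum_ig_i^2)^3\ge\theta(\sum_ig_i^3)^2$, so the theorem applies. For $g\in[0,1]^d$, the function $P(s,g)/s^3=\theta-\sum_iW(g_i/s)$ is nondecreasing on $s\ge1$ and tends to $\theta$. Hence $g\in\mathcal D_\theta$ exactly when the largest root is less than one, which proves the first fact.

The second fact is that $\gamma=W^{-1}\circ\Phi$ is convex for $q\ge3$. We count sign changes, as is customary for the convex transform order of distributions [21]. Suppose that $\gamma$ is not convex. Raising one of its chords slightly gives an increasing affine function $\ell$ such that $\gamma-\ell$ has the signs $-,+,-$ at three successive points of $(0,1)$.

Extend $W$ and $\Phi$ by $0$ to the left of $[0,1]$ and by $1$ to the right. Then $\Phi-W\circ\ell$ is continuously differentiable, has compact support, and has the same three signs. By the mean value theorem, its derivative has the signs $-,+,-,+$ at four successive points. This derivative is $\xi_+-\eta_+$, where the subscript denotes the positive part and

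$$\xi(u)=\frac{2q}{q-2}\big(u-u_+^{\,q-1}\big),\qquad\eta(u)=6\ell'\,\ell(u)\big(1-\ell(u)\big).$$

So $\xi-\eta$ also has the signs $-,+,-,+$ there, and its third divided difference at these points is positive. However, $\eta$ is quadratic, and $u_+^{\,q-1}$ has a convex derivative for $q\ge3$. All third divided differences of $\xi-\eta$ are therefore nonpositive. This contradiction proves the second fact.

Now let $h(x)=\kappa x^2-x^q$. A probability vector lies in $\mathcal C$ exactly when $\sum_ih(x_i)<h(1)$. The function $h$ is nonnegative on $[0,1]$, increases up to $x_*=(2\kappa/q)^{1/(q-2)}$, and decreases afterwards. If $x_*\le x_i\le1$ for some $i$, then $h(x_i)\ge h(1)$ and $x\notin\mathcal C$. Since $h(x_*u)=h(x_*)\Phi(u)$, the set $\mathcal C$ consists of the probability vectors in $[0,x_*]^d$ with

$$\big(\gamma(x_1/x_*),\dots,\gamma(x_d/x_*)\big)\in\mathcal D_\theta,\qquad\theta=h(1)/h(x_*)\in(0,1].$$

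The set $\mathcal D_\theta$ is convex and is closed under decreasing coordinates within $[0,1]^d$. As $\gamma$ is convex, $\mathcal C$ is convex.

The set $\mathcal C$ is also open relative to the probability simplex, and it does not contain the interior point $r=(r_1,\dots,r_d)$. If $\mathcal C$ is empty, take $O=0$. Otherwise, separation gives a linear functional $o$, nonconstant on the simplex, with $o\cdot x\le o\cdot r$ on $\mathcal C$. This inequality is strict. Indeed, the simplex contains a point $x^+$ with $o\cdot x^+>o\cdot r$, and every point of $\mathcal C$ can be moved slightly toward $x^+$ without leaving $\mathcal C$.

Set $O=\sum_io_i|i\rangle\langle i|$. If $L_q(\sigma)<\kappa L_2(\sigma)$, every permutation of the spectrum of $\sigma$ lies in $\mathcal C$. By Schur's theorem, the diagonal of $\sigma$ is a convex combination of these permutations, so it lies in $\mathcal C$ as well. Hence $\operatorname{tr}O\sigma<\operatorname{tr}O\rho_A$. This proves (25), and Inequality (4) is established for all $q\ge1$.

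The passage to mixed states and $n$ parties follows Ref. [10]. The function $T_q^a$ is concave, because ensembles of several states combine into an ensemble of their mixture. Let $\{p_j,|\psi^j\rangle\}$ be an optimal ensemble for $T_q^a(\rho_{A(BC)})$, with marginals $\rho^j_{AB}$ and $\rho^j_{AC}$. Applying Inequality (4) to each member gives

$$T_q^a(\rho_{A(BC)})\le\sum_jp_j\big[T_q^a(\rho^j_{AB})+T_q^a(\rho^j_{AC})\big]\le T_q^a(\rho_{AB})+T_q^a(\rho_{AC}).\tag{26}$$

The dimension of $C$ is unrestricted, so we can split off $A_2,\dots,A_n$ one at a time. This proves Inequality (3).

No value $0<q<1$ can be included. Let $A$ consist of two qubits, one maximally entangled with a qubit $B$ and the other with a qubit $C$, and put $u=2^{1-q}>1$. Then $S_q(\rho_A)=(u^2-1)/(1-q)$. Since $B$ and $C$ are qubits, each term on the right of Inequality (4) is at most $(u-1)/(1-q)$. As $u^2-1>2(u-1)$, the inequality fails.

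We close with two consequences for a pure state $|\psi\rangle_{A_1\cdots A_n}$. First, concavity of $S_q$ gives $T_q^a(\rho_{A_1A_k})\le S_q(\rho_{A_k})$, so for all $q\ge1$

$$S_q(\rho_{A_2\cdots A_n})=S_q(\rho_{A_1})\le\sum_{k=2}^nT_q^a(\rho_{A_1A_k})\le\sum_{k=2}^nS_q(\rho_{A_k}).\tag{27}$$

Thus Tsallis polygamy refines Audenaert's subadditivity of Tsallis entropy [22]. For qubits and $2\le q\le3$, the quantity $S_q(\rho_{A_1})$ is also an upper bound on the sum of the pairwise convex-roof Tsallis entanglements [13]. On that whole interval, the same entropy therefore bounds both monogamy and polygamy.

Second, in each splitting step of Eq. (24) we may choose $O$ so that $\operatorname{tr}O\delta=\operatorname{tr}(V_0\,\tau\otimes\delta)$ for all $\delta$. The linear term then vanishes, and $J$ does not decrease at either endpoint. Consequently, every $\rho_{AB}$ has an ensemble in which *each* member satisfies $L_2(\sigma)\ge J(\rho_{AB})$. The concurrence of a pure state is $C=\sqrt{2L_2(\sigma)}$, so its maximal average $C_a$ obeys $C_a(\rho_{AB})^2\ge2J(\rho_{AB})$.

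By parity, $\Pi_{A_1}\prod_{k\ge2}(1-\Pi_{A_k})$ annihilates $|\psi\rangle^{\otimes2}$. Together with $1-\prod_{k\ge2}(1-\Pi_{A_k})\le\sum_{k\ge2}\Pi_{A_k}$, this gives $L_2(\rho_{A_1})\le\sum_{k\ge2}J(\rho_{A_1A_k})$. Hence

$$C\big(|\psi\rangle_{A_1(A_2\cdots A_n)}\big)^2\le\sum_{k=2}^nC_a(\rho_{A_1A_k})^2\tag{28}$$

in all finite dimensions. This was proved for qubits in Ref. [8]. The higher-dimensional version in Ref. [23] uses an upper bound on $C_a$ in place of $C_a$ itself.

In summary, Tsallis entanglement of assistance is polygamous in all finite-dimensional systems exactly when $q\ge1$, and Inequality (1) is the endpoint of this family. The hypothesis of Ref. [15] is unnecessary, and the weighted refinements that start from an unweighted polygamy inequality [11,12] now apply to every order $q\ge1$ in every dimension.

---

[1] C. H. Bennett *et al.*, Phys. Rev. Lett. **70**, 1895 (1993).

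[2] A. K. Ekert, Phys. Rev. Lett. **67**, 661 (1991).

[3] V. Coffman, J. Kundu and W. K. Wootters, Phys. Rev. A **61**, 052306 (2000).

[4] T. J. Osborne and F. Verstraete, Phys. Rev. Lett. **96**, 220503 (2006).

[5] M. Koashi and A. Winter, Phys. Rev. A **69**, 022309 (2004).

[6] D. P. DiVincenzo *et al.*, arXiv:quant-ph/9803033.

[7] G. Gour, D. A. Meyer and B. C. Sanders, Phys. Rev. A **72**, 042329 (2005).

[8] G. Gour, S. Bandyopadhyay and B. C. Sanders, J. Math. Phys. **48**, 012108 (2007).

[9] F. Buscemi, G. Gour and J. S. Kim, Phys. Rev. A **80**, 012324 (2009), arXiv:0903.4413.

[10] J. S. Kim, Phys. Rev. A **85**, 062302 (2012), arXiv:1202.2184.

[11] J. S. Kim, Phys. Rev. A **97**, 042332 (2018).

[12] C. Wang and L. Gao, arXiv:2603.12539; Y. Cao, N. Jing, K. Misra and Y. Wang, arXiv:2607.14370.

[13] J. S. Kim, Phys. Rev. A **81**, 062328 (2010), arXiv:0911.5181.

[14] X. Shi, arXiv:1807.08101; W. Zhou, Z.-X. Shen, D.-P. Xuan, Z.-X. Wang and S.-M. Fei, arXiv:2502.11526.

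[15] J. S. Kim, Phys. Rev. A **94**, 062338 (2016), arXiv:1612.04480.

[16] F. Lust-Piquard, C. R. Acad. Sci. Paris Sér. I **303**, 289 (1986).

[17] S. N. Diggavi and T. M. Cover, IEEE Trans. Inf. Theory **47**, 3072 (2001).

[18] F. Mintert, M. Kuś and A. Buchleitner, Phys. Rev. Lett. **92**, 167902 (2004).

[19] G. Tóth and D. Petz, Phys. Rev. A **87**, 032324 (2013).

[20] L. Gårding, J. Math. Mech. **8**, 957 (1959).

[21] W. R. van Zwet, *Convex Transformations of Random Variables* (Mathematisch Centrum, Amsterdam, 1964); I. Arab, P. E. Oliveira and T. Wiklund, arXiv:2005.08204.

[22] K. M. R. Audenaert, J. Math. Phys. **48**, 083507 (2007).

[23] J. S. Kim, arXiv:0904.3061.
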